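\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lP}{\underline{P}}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\interior}{int}
\renewcommand{\theenumi}{\alph{enumi}}

\title[A short proof of Bowen's formula]{A short proof of Bowen's formula for\\
non-autonomous conformal iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rempe-Gillen and Urba\'nski that Bowen's
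formula holds for non-autonomous conformal iterated function systems whose
alphabets grow sub-exponentially, and that it can fail in any prescribed way at
arbitrarily small exponential rates. The mass distribution principle is applied
directly to the given system. No balancing conditions, no approximation by
subsystems and no regularity of the boundary of the phase space are needed.

The same estimate also yields their theorem on systems of exponential growth, by
way of a sharp inequality between the Hausdorff and Bowen dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
The limit set of a conformal iterated function system comes with a natural
sequence of covers, by the pieces of the first, second, third level, and so on.
\emph{Bowen's formula} asserts that these covers suffice to compute its Hausdorff
dimension. For systems that apply the same contractions at every step and satisfy
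the open set condition, this goes back to Moran \cite{Mo} and Bowen \cite{Bo};
see \cite{MU} for the general theory.

\subsection*{Non-autonomous systems}
A \emph{non-autonomous} system $\Phi$ in $\R^d$ uses a different family
$\Phi^{(n)}=(\phi^{(n)}_i)_{i\in I^{(n)}}$ of contractions at each time $n$. We
consider \emph{finite} systems, meaning that all the numbers
\[ N_n:=\# I^{(n)} \]
are finite. Let $Z_n(t)$ be the sum of the $t$-th powers of the contraction
factors of the $n$-th level pieces. The \emph{Bowen dimension} $B(\Phi)$ is the
exponent at which the lower exponential growth rate of $Z_n(t)$ changes sign. It
is an upper bound for the Hausdorff dimension of the limit set $J(\Phi)$. Precise
definitions are given in Section~\ref{sec:definitions}.

\subsection*{Bowen's formula}
Rempe-Gillen and Urba\'nski \cite[Theorems 1.1 and 1.2]{RU} determined which
growth conditions on $N_n$ force the two dimensions to agree. Our purpose is to
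give a simpler proof of their main theorem, which reads as follows.

\begin{thm}[Sub-exponential growth]\label{thm:subexp}
Every finite non-autonomous conformal iterated function system $\Phi$ with
$\frac1n\log N_n\to0$ satisfies $\HD(J(\Phi))=B(\Phi)$.

In contrast, whenever $0<t_1<t_2<d$ and $\eps>0$, some finite system $\Phi$ in
$\R^d$ has
\[ \limsup_{n\to\infty}\frac1n\log N_n\le\eps,\qquad
   \HD(J(\Phi))=t_1,\qquad B(\Phi)=t_2. \]
\end{thm}

With little extra work we also obtain its companion.

\begin{thm}[Exponential growth]\label{thm:exp}
Let $\Phi$ be a finite non-autonomous conformal iterated function system with
$\limsup\frac1n\log N_n<\infty$. Each of the following conditions implies that
$\HD(J(\Phi))=B(\Phi)$:
\begin{enumerate}
\item $\max_i\|D\phi_i^{(n)}\|\to0$ as $n\to\infty$;\label{item:small}
\item $\HD(J(\Phi))=0$;\label{item:zero}
\item $B(\Phi)=d$.\label{item:full}
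\end{enumerate}
In contrast, for any positive integers $\alpha_n$ with
$\frac1n\log\alpha_n\to\infty$, some system with $N_n\le\alpha_n$ for all $n$
satisfies all three conditions.
\end{thm}

Both halves of Theorem~\ref{thm:subexp} come from one criterion
(Theorem~\ref{thm:lower}): for $0<t\le d$,
\[ \liminf_{n\to\infty}\frac{Z_n(t)}{N_n^{1-t/d}}>0
   \quad\Longrightarrow\quad \HD(J(\Phi))\ge t. \]
To prove it, we bound the mass of a ball of radius $r$ by following each branch
of the construction until its pieces become smaller than $r$. The small children
of any one large piece contribute $O(r^t)$, so it remains to count the large
pieces that meet the ball. The point of this note is that there are only
$O(\log^2(1/r))$ of them, in \emph{every} finite system, and that such a factor
has no effect on dimension.

\subsection*{Previous and related results}
The measure, the stopping rule and the use of H\"older's inequality in
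Section~\ref{sec:lower} all come from the proof of \cite[Theorem 3.2]{RU}. There,
the large pieces are counted using a cone condition, in terms of the ratio
$\rho_n$ between the largest and smallest contraction factors at time $n$. One
must then control $\rho_n$. Accordingly, Bowen's formula is first proved under
balancing conditions \cite[Section 4]{RU}, and these are then removed by a
combinatorial comparison of the pressure of $\Phi$ with that of a subsystem
\cite[Section 5]{RU}. Our count makes both stages unnecessary, as well as the
cone condition. Because of the logarithmic factor, it does not recover the
results on Hausdorff \emph{measure} in \cite[Section 7]{RU}.

As reported in \cite{RU}, a slightly stronger form of the first half of
Theorem~\ref{thm:subexp} was proved earlier for similarities of the line, by Dai,
Wen, Xi and Xiong \cite[Theorem 2]{DWXX}. Atnip \cite{At} extended the method of
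\cite{RU} to graph directed systems. Miao and Wang \cite{MW} proved Bowen's
formula under conditions that compare the $n$-th step with the size of the
largest $n$-th level piece. The symbolic version of the measure that we use
appears in work of Nakajima \cite{Na}, and Nakajima and Takahasi
\cite[Section 3]{NT} use a mass distribution argument with a similar stopping
rule. Counting pieces by volume is classical \cite{Mo,Hu}; for its use with Moran
sets whose ratios are not bounded below, see \cite{HRWW}.

Our counterexamples, like those in \cite[Section 6]{RU}, occasionally pack many
pieces into a small cube. They are $d$-dimensional versions of the partial
homogeneous Cantor sets of Feng, Wen and Wu \cite{FWW}. Apart from standard
analysis, the only result we use without proof is the mass distribution
principle.

\subsection*{Structure of the paper}
Section~\ref{sec:definitions} fixes notation and records the elementary
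estimates. The criterion above, and with it Bowen's formula, is proved in
Section~\ref{sec:lower}. Section~\ref{sec:exp} treats exponential growth and is
not needed for Theorem~\ref{thm:subexp}. The counterexamples are in
Section~\ref{sec:counter}.

\section{Definitions and elementary estimates}\label{sec:definitions}

In this section we recall the setting of \cite{RU}, and prove a volume estimate
and the easy half of Bowen's formula. Let $X\subset\R^d$ be a non-empty compact
set that is the closure of its interior. Unlike \cite{RU}, we assume nothing else
about $X$. We write $|D\phi(x)|$ for the scaling factor of a conformal map $\phi$
at $x$, and $\|D\phi\|:=\sup_{x\in X}|D\phi(x)|$.

\begin{defn}[Finite systems]\label{defn:system}
A \emph{finite non-autonomous conformal iterated function system} $\Phi$ consists
of non-empty finite sets $I^{(n)}$ and maps $\phi_i^{(n)}\colon X\to X$, for
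$n\ge1$ and $i\in I^{(n)}$, with the following properties.
\begin{enumerate}
\item \emph{Open set condition}: for each $n$, the sets
 $\phi_i^{(n)}(\interior X)$ are pairwise disjoint.
\item \emph{Conformality}: all the maps extend to $C^1$ conformal diffeomorphisms
 of one open connected set $V\supset X$ into itself.
\item \emph{Bounded distortion}: for some $K\ge1$, every composition
 $\phi=\phi^{(n)}_{i_n}\circ\dots\circ\phi^{(n+m)}_{i_{n+m}}$ satisfies
 $|D\phi(x)|\le K|D\phi(y)|$ for all $x,y\in V$.
\item \emph{Uniform contraction}: for some $\eta\in(0,1)$ and all large $m$,
 every such composition satisfies $\|D\phi\|\le\eta^m$.
\end{enumerate}
\end{defn}

From now on, ``system'' refers to this definition. The notation $f\lesssim g$
means $f\le Cg$, where $C$ may depend on $\Phi$ and on any exponents that have
been fixed, but not on words, levels or balls.

\begin{defn}[Words and the limit set]
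Let $I^n:=I^{(1)}\times\dots\times I^{(n)}$. For a \emph{word} $\om\in I^n$, put
\[ |\om|:=n,\qquad
   \phi_\om:=\phi^{(1)}_{\om_1}\circ\dots\circ\phi^{(n)}_{\om_n},\qquad
   X_\om:=\phi_\om(X),\qquad c_\om:=\|D\phi_\om\|. \]
The set $I^0$ consists of the empty word, whose map is the identity. The
\emph{children} of $\om\in I^n$ are its $N_{n+1}$ extensions in $I^{n+1}$. The
\emph{limit set} is $J(\Phi):=\bigcap_{n}\bigcup_{\om\in I^n}X_\om$.
\end{defn}

We have
\begin{equation}\label{eqn:size}
 \diam X_\om\lesssim c_\om\lesssim\eta^{|\om|}.
\end{equation}
The second inequality is uniform contraction. For the first, cover $X$ by
finitely many balls in $V$ and join their centres by polygonal paths in $V$. This
shows that any two points of $X$ are joined in $V$ by a path of uniformly bounded
length, and $|D\phi_\om|\le Kc_\om$ along that path.

Let $I^\infty:=\prod_{n\ge1}I^{(n)}$, a compact metrizable space. The
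\emph{cylinder} $[\om]$ of sequences beginning with $\om$ is open and closed. By
\eqref{eqn:size}, there is a continuous map $\pi\colon I^\infty\to J(\Phi)$ with
$\pi([\om])\subset X_\om$ for all $\om$.

\begin{lem}[Volume estimate]\label{lem:volume}
Let $U$ be a ball of radius $r$. Let $E$ be a set of words of equal length such
that $c_\om\le r$ and $X_\om\cap U\ne\emptyset$ for all $\om\in E$. Then
$\sum_{\om\in E}c_\om^d\lesssim r^d$.
\end{lem}
\begin{proof}
The maps of $\Phi$ are injective and send $\interior X$ into itself, so the open
set condition makes the sets $\phi_\om(\interior X)$, $\om\in E$, pairwise
disjoint. By bounded distortion, each has volume at least
$K^{-d}c_\om^d\vol(\interior X)$. By \eqref{eqn:size}, they all lie in one ball
of radius $\lesssim r$.
\end{proof}

\begin{defn}[Pressure and Bowen dimension]
For $t\ge0$, let
\[ Z_n(t):=\sum_{\om\in I^n}c_\om^t\qquad\text{and}\qquad
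   \lP(t):=\liminf_{n\to\infty}\frac1n\log Z_n(t). \]
The \emph{Bowen dimension} is $B(\Phi):=\sup\{t\ge0:\lP(t)>0\}$, with
$\sup\emptyset:=0$.
\end{defn}

By \eqref{eqn:size}, $\lP(t+s)\le\lP(t)-s\log(1/\eta)$ for $s>0$. Hence
\begin{equation}\label{eqn:sign}
 \lP(t)>0\ \text{ for }0\le t<B(\Phi),\qquad \lP(t)<0\ \text{ for }t>B(\Phi).
\end{equation}

\begin{lem}[Upper bound]\label{lem:upper}
$\HD(J(\Phi))\le B(\Phi)\le d$.
\end{lem}
\begin{proof}
If $t>B(\Phi)$, then $\liminf Z_n(t)=0$. By \eqref{eqn:size}, the covers
$\{X_\om:\om\in I^n\}$ then show that $\HD(J(\Phi))\le t$.
Lemma~\ref{lem:volume}, applied to one large ball, gives $Z_n(d)\lesssim1$. So
$\lP(d)\le0$ and $B(\Phi)\le d$.
\end{proof}

\section{A lower bound on Hausdorff dimension}\label{sec:lower}

We now prove the criterion from the introduction and deduce Bowen's formula. The
\emph{mass distribution principle} \cite[Section 4.1]{Fa} states that
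$\HD(J)\ge s$ if $J$ carries a Borel probability measure $\nu$ such that
$\nu(U)\le Cr^s$ for some constant $C$ and all balls $U$ of sufficiently small
radius $r$. We begin with the measure.

\begin{lem}[Mass of cylinders]\label{lem:measure}
For each $t>0$ there is a Borel probability measure $\mu$ on $I^\infty$ such that
$\mu([\om])\le K^tc_\om^t/Z_{|\om|}(t)$ for all words $\om$.
\end{lem}
\begin{proof}
Let $\mu_q$ place mass $c_\tau^t/Z_q(t)$ at one point of $[\tau]$, for each
$\tau\in I^q$. Let $n<q$. For $\gamma\in I^{(n+1)}\times\dots\times I^{(q)}$,
write $c_\gamma$ for the norm of the derivative of the corresponding composition,
and let $S:=\sum_\gamma c_\gamma^t$. The chain rule and bounded distortion give
$K^{-1}c_\om c_\gamma\le c_{\om\gamma}\le c_\om c_\gamma$ for all $\om\in I^n$.
Therefore
\[ \mu_q([\om])=\frac{\sum_\gamma c_{\om\gamma}^t}{Z_q(t)}
   \le\frac{c_\om^t\,S}{K^{-t}Z_n(t)\,S}=\frac{K^tc_\om^t}{Z_n(t)}. \]
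As cylinders are open and closed, any weak limit point of $(\mu_q)$ will do.
\end{proof}

The next lemma is what allows us to dispense with balancing conditions.

\begin{lem}[Few large pieces meet a ball]\label{lem:count}
Let $U$ be a ball of radius $r<1/2$, and let $W$ be the set of all words $\om$,
of any length, with $c_\om>r$ and $X_\om\cap U\ne\emptyset$. Then
$\#W\lesssim\log^2(1/r)$.
\end{lem}
\begin{proof}
Sort the words of $W$ by their length $n$ and by the integer $j\ge1$ for which
$2^{j-1}r<c_\om\le2^jr$. Since $r<c_\om\lesssim\eta^n$, each of $n$ and $j$ takes
$\lesssim\log(1/r)$ values. Let $E$ be one of the resulting classes.
Lemma~\ref{lem:volume}, for the ball of radius $2^jr$ concentric with $U$, gives
$\#E\cdot(2^{j-1}r)^d\lesssim(2^jr)^d$. So $\#E\lesssim1$.
\end{proof}

\begin{thm}[Lower bound]\label{thm:lower}
Let $\Phi$ be a system and let $0<t\le d$. If
\[ \liminf_{n\to\infty}\frac{Z_n(t)}{N_n^{1-t/d}}>0, \]
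then $\HD(J(\Phi))\ge t$.
\end{thm}
\begin{proof}
Take $\mu$ from Lemma~\ref{lem:measure} and let $\nu:=\mu\circ\pi^{-1}$. Let $U$
and $W$ be as in Lemma~\ref{lem:count}. For $\om\in W$, let $E_\om$ be the set of
children $\tau$ of $\om$ with $c_\tau\le r$ and $X_\tau\cap U\neq\emptyset$, and
put $m_\om:=\sum_{\tau\in E_\om}\mu([\tau])$.

Suppose that $\pi(\xi)\in U$, and let $\tau$ be the shortest initial word of
$\xi$ with $c_\tau\le r$. It exists by \eqref{eqn:size}, and it is not empty
because $r<1$. Its parent $\om$ lies in $W$, and $\tau\in E_\om$. Thus
\begin{equation}\label{eqn:ball}
 \nu(U)\le\sum_{\om\in W}m_\om.
\end{equation}
Now let $\om\in W$ and $n=|\om|+1$. Since $\#E_\om\le N_n$,
Lemma~\ref{lem:measure}, H\"older's inequality and Lemma~\ref{lem:volume} give
\begin{equation}\label{eqn:children}
 m_\om\lesssim\frac{1}{Z_n(t)}\sum_{\tau\in E_\om}c_\tau^t
 \le\frac{N_n^{1-t/d}}{Z_n(t)}\Bigl(\sum_{\tau\in E_\om}c_\tau^d\Bigr)^{t/d}
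 \lesssim\frac{N_n^{1-t/d}}{Z_n(t)}\,r^t.
\end{equation}
By hypothesis, the last fraction is bounded. Lemma~\ref{lem:count} now yields
$\nu(U)\lesssim r^t\log^2(1/r)$, so the mass distribution principle applies with
every exponent $s<t$.
\end{proof}

The first half of Theorem~\ref{thm:subexp} follows at once.

\begin{cor}[Bowen's formula]\label{cor:bowen}
If $\frac1n\log N_n\to0$, then $\HD(J(\Phi))=B(\Phi)$.
\end{cor}
\begin{proof}
Let $0<t<B(\Phi)$. By \eqref{eqn:sign}, $Z_n(t)$ grows at least exponentially, so
$Z_n(t)\ge N_n$ for large $n$. Theorem~\ref{thm:lower} gives
$\HD(J(\Phi))\ge t$. Hence $\HD(J(\Phi))\ge B(\Phi)$, and Lemma~\ref{lem:upper}
is the reverse inequality.
\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 3.2]{RU} is that
\[ \tilde Z_n(t):=Z_{n-1}(t)\,N_n^{t/d}\min_i\|D\phi_i^{(n)}\|^t
   \gtrsim1+\log\max_{j\le n}\rho_j. \]
Since $Z_n(t)/N_n^{1-t/d}\ge K^{-t}\tilde Z_n(t)$, Theorem~\ref{thm:lower} shows
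that the right-hand side can be replaced by $1$.
\end{remark}

\section{Systems of exponential growth}\label{sec:exp}

When $N_n$ grows exponentially, we combine \eqref{eqn:children} with the trivial
bound $m_\om\le\mu([\om])$. This develops an idea from the proof of
\cite[Theorem 4.6]{RU}, where a power of $r$ is given up to absorb the growth of
$N_n$. Put
\[ M_n:=\max_{\om\in I^n}c_\om\qquad\text{and}\qquad
   \kappa:=\limsup_{n\to\infty}\frac{\log N_{n+1}}{\log(1/M_n)}. \]

\begin{thm}[Size of the dimension drop]\label{thm:drop}
If $\kappa<\infty$ and $B:=B(\Phi)>0$, then
\[ \HD(J(\Phi))\ge\frac{B}{1+\kappa\,(1/B-1/d)}. \]
\end{thm}
\begin{proof}
Fix $0<t<B$ and $k>\kappa$, and put $p:=k(1/t-1/d)>0$. Then $Z_n(t)\gtrsim1$ and
$N_{n+1}\lesssim M_n^{-k}$ for all $n\ge0$. We keep the notation from the proof
of Theorem~\ref{thm:lower}; its hypothesis was not used in \eqref{eqn:ball} or
\eqref{eqn:children}. For $\om\in W$, Lemma~\ref{lem:measure} and
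\eqref{eqn:children} give, respectively,
\[ m_\om\le\mu([\om])\lesssim M_{|\om|}^{t}\qquad\text{and}\qquad
   m_\om\lesssim M_{|\om|}^{-pt}\,r^t. \]
Multiplying the $p$-th power of the first bound by the second, we obtain
$m_\om^{1+p}\lesssim r^t$. Hence $\nu(U)\lesssim r^{t/(1+p)}\log^2(1/r)$, and
$\HD(J(\Phi))\ge t/(1+p)$. Now let $t\to B$ and $k\to\kappa$.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:exp}]
By Lemma~\ref{lem:upper}, we may assume that $B(\Phi)>0$. Since
$\log N_n\lesssim n$ and $M_n\lesssim\eta^n$, we have $\kappa<\infty$. So
Theorem~\ref{thm:drop} gives $\HD(J(\Phi))>0$, which excludes (\ref{item:zero}).
Under (\ref{item:full}), it gives $\HD(J(\Phi))\ge d$. Under (\ref{item:small}),
the bound $M_n\le\prod_{j\le n}\max_i\|D\phi_i^{(j)}\|$ shows that
$\frac1n\log(1/M_n)\to\infty$. Then $\kappa=0$, and $\HD(J(\Phi))\ge B(\Phi)$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

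All our examples belong to one family, for which Theorem~\ref{thm:lower} gives
the exact dimension. Let $X=[0,1]^d$. Given integers $a_n\ge0$ and real numbers
$l_n$ with $\inf_n l_n>0$, let $\Phi^{(n)}$ consist of the $N_n=2^{da_n}$
similarities
\[ x\mapsto2^{-a_n-l_n}(x+v),\qquad v\in\{0,1,\dots,2^{a_n}-1\}^d. \]
Their images tile the cube $[0,2^{-l_n}]^d$, and Definition~\ref{defn:system}
holds with $V=\R^d$ and $K=1$. Write $A_n:=a_1+\dots+a_n$ and
$L_n:=l_1+\dots+l_n$, and note that $L_n\to\infty$. For $d=1$, compare the
following formulae with \cite{FWW}.

\begin{lem}[Dimensions of the examples]\label{lem:grid}
For this system,
\[ B(\Phi)=\liminf_{n\to\infty}\frac{dA_n}{A_n+L_n}\qquad\text{and}\qquad
   \HD(J(\Phi))=\liminf_{n\to\infty}\frac{dA_{n-1}}{A_{n-1}+L_n}. \]
\end{lem}
\begin{proof}
We have $Z_n(t)=2^{dA_n-t(A_n+L_n)}$. This tends to $\infty$ if $t$ is below the
first lower limit, and tends to $0$ along a subsequence if $t$ is above it. So
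the first formula follows from \eqref{eqn:sign}. The second lower limit plays the
same role for
\[ S_n(t):=\frac{Z_n(t)}{N_n^{1-t/d}}=2^{dA_{n-1}-t(A_{n-1}+L_n)}. \]
For positive $t$ below it, Theorem~\ref{thm:lower} gives $\HD(J(\Phi))\ge t$. For
$t$ above it, cover $J(\Phi)$ by the $2^{dA_{n-1}}$ cubes
$\phi_\om([0,2^{-l_n}]^d)$, $\om\in I^{n-1}$. They have side length
$2^{-A_{n-1}-L_n}$, so the $t$-th powers of their diameters add up to
$d^{t/2}S_n(t)$. Hence $\HD(J(\Phi))\le t$.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:subexp}]
Define $\beta>0$, $q>1$ and $\delta>0$ by
\[ t_2=\frac{d}{1+\beta},\qquad t_1=\frac{d}{1+\beta q},\qquad
   \delta=\frac{\eps}{dq}. \]
For $n\ge1$, let $f_n$ be the largest factorial not exceeding $n$, and put
\[ u_n:=\delta\bigl(n+(q-1)f_n\bigr),\qquad A_n:=\lfloor u_n\rfloor,\qquad
   L_n:=\beta u_n. \]
With $A_0=L_0=0$, this determines integers $a_n\ge0$ and numbers
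$l_n\ge\beta\delta$. Moreover, $\log N_n\le dA_n\le d\delta qn=\eps n$.

If $n$ is not a factorial, then $u_n=u_{n-1}+\delta$. If $n=k!$ with $k\ge2$,
then $u_n=\delta qn$ and $u_{n-1}=\delta(n-1+(q-1)n/k)$. Therefore
$\limsup u_n/u_{n-1}=q$. Since $A_n/u_n\to1$, Lemma~\ref{lem:grid} gives
$B(\Phi)=d/(1+\beta)=t_2$ and $\HD(J(\Phi))=d/(1+\beta q)=t_1$.
\end{proof}

\begin{remark}
In these examples $\kappa=\limsup da_{n+1}/(A_n+L_n)=t_2(q-1)$, and the bound in
Theorem~\ref{thm:drop} equals $t_1$. So that bound is attained for all
$B\in(0,d)$ and $\kappa\in(0,\infty)$.
\end{remark}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:exp}]
Let $g_n$ be the largest integer $g\ge0$ such that $2^{djg^3}\le\alpha_j$ for all
$j\ge n$. The sequence $(g_n)$ is non-decreasing and tends to $\infty$. Put
\[ l_n:=\begin{cases} ng_n^2&\text{if }n\in\{n_1,n_2,\dots\},\\
                      1&\text{otherwise,}\end{cases}
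   \qquad\qquad a_n:=g_nl_n. \]
Here $n_1$ is any time with $g_{n_1}\ge1$, and inductively
$n_{k+1}:=A_{n_k}+1>n_k$.

We have $g_n\le a_n\le ng_n^3$, so (\ref{item:small}) holds and $N_n\le\alpha_n$.
Since $a_n/l_n\to\infty$, also $A_n/L_n\to\infty$, and Lemma~\ref{lem:grid} gives
$B(\Phi)=d$. Finally, for $n=n_{k+1}$ we have
\[ A_{n-1}\le A_{n_k}+ng_n\le2ng_n\qquad\text{and}\qquad L_n\ge ng_n^2. \]
Thus $\liminf A_{n-1}/L_n=0$, and Lemma~\ref{lem:grid} gives $\HD(J(\Phi))=0$.
\end{proof}

\end{document}
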